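\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\pr}{\mathrm{pr}}
\let\ol\overline
\renewcommand{\phi}{\varphi}
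\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Sing}{Sing}

\title{Whitney stratifications of $\GL$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex $\GL$-variety $X$ gives rise to a sequence of varieties of tensors $X(\bC^n)$, whose singular loci are known to stabilize. We prove that the whole canonical Whitney stratification stabilizes, and that it satisfies Verdier's regularity condition with constants independent of $n$. It follows that $X$ has finitely many topological types of singularities, even at points of infinite rank in Hilbert space. We also prove that every morphism of $\GL$-varieties is a fiber bundle over the strata of one finite stratification, in all dimensions at once, and we obtain a \L ojasiewicz inequality that is independent of the dimension. The proofs rest on an analog of Gotzmann's theorem for polynomial functors, which lets us measure the distance to a tangent space after a random restriction to bounded dimension.
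\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tensors of bounded border rank, or of bounded border strength, form a sequence of varieties governed by a single infinite dimensional object, a $\GL$-variety \cite{BDES, Dr}. Chiu, Danelon and Draisma \cite{CDD} proved that the singular loci in such a sequence again form a $\GL$-variety. Chiu, Danelon and Snowden \cite{CDS} then determined the local structure at the non-singular points, and pointed to the local geometry at singular points as the next problem. This paper solves the topological form of that problem.

\subsection{$\GL$-varieties}

We work over $\bC$. A \emph{polynomial functor} $P$ is a finite direct sum of Schur functors. A \emph{$\GL$-variety} $X \subset P$ consists of closed subvarieties $X(V) \subset P(V)$, one for each finite dimensional vector space $V$, that are mapped into one another by all linear maps.

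If $V$ is Hermitian then so is $P(V)$. Completing $\bigcup_n P(\bC^n)$ gives a Hilbert space $P(\ell^2)$, and we write $X(\ell^2)$ for the closure of $\bigcup_n X(\bC^n)$. Its elements are complex points of the infinite dimensional scheme studied in \cite{CDS}, and they can have infinite rank and infinite strength. Throughout, $H$ denotes one of the spaces $\bC^n$ or $\ell^2$.

\subsection{Stratifications}

A finite dimensional variety $Y$ has a \emph{canonical Whitney filtration} $Y=Y^0 \supset Y^1 \supset \cdots$, see \cite[Ch.~VI]{Te}. Its strata are the components of the sets $Y^i \setminus Y^{i+1}$. One forms $Y^{i+1}$ by taking $\Sing Y^i$ together with the smooth points of $Y^i$ at which the frontier condition or Whitney's condition (b) fails for an earlier stratum. In particular, $Y^1=\Sing Y$. The topological type of $Y$ is constant along each stratum.

\begin{example}
Symmetric matrices of rank at most $r$ have at most $r+1$ strata, whatever their size, because the rank loci are orbits. This explanation is not available in general. For instance, the closure of the cubic forms $\sum_{i=1}^r \ell_i q_i$ in $n$ variables has dimension about $rn^2/2$, so for $r \ge 3$ the number of moduli grows with $n$.
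\end{example}

Two natural questions arise.

(1) Does the number of strata of $X(\bC^n)$ stay bounded? Equivariant equations of bounded degree do not ensure this. The square-zero endomorphisms of $\bC^n$ are cut out by one equivariant quadratic map, and they have $\lfloor n/2 \rfloor+1$ strata.

(2) What does $X$ look like near an infinite singular point? Algebraic subsets of Hilbert space need not have any stratification. For example, the quadrics $x_i^2=2^{-i}x_i$ define a Cantor set in $\ell^2$.

\subsection{Main results}

Our first theorem answers question (1). The case $i=1$ is the main theorem of \cite{CDD}.

\begin{maintheorem} \label{thm:A}
Let $X$ be a $\GL$-variety. There is a finite chain of closed $\GL$-subvarieties
\[
X=X^0 \supset X^1 \supset \cdots \supset X^s=\varnothing
\]
such that, for all $n \gg 0$, the $X^i(\bC^n)$ form the canonical Whitney filtration of $X(\bC^n)$. For every $n$, they define a Whitney stratification of $X(\bC^n)$.
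\end{maintheorem}

The irreducible components of the sets $X^i \setminus X^{i+1}$ are the \emph{canonical strata} of $X$. For such a stratum $\Sigma$, choose a polynomial transformation $f_\Sigma$ that cuts out the boundary of $\Sigma$ in its closure, and put
\[
\Sigma_R(H)=\{ y \in \Sigma(H) : |y| \le R, \ |f_\Sigma(y)| \ge 1/R \}.
\]
We write $T_x$ for the tangent space at $x$ of the stratum through $x$. The next theorem answers question (2).

\begin{maintheorem} \label{thm:B}
Let $\Sigma$ be a canonical stratum of a $\GL$-variety $X \subset P$.
\begin{enumerate}[(a)]
\item The set $\Sigma(H)$ is a connected complex submanifold of $P(H)$, if it is non-empty.
\item For each $R$ there is a constant $C$, independent of $H$, such that
\[
\dist(\xi, T_x) \le C \, |x-y| \, |\xi| \qquad \text{for all $x \in X(H)$, $y \in \Sigma_R(H)$ and $\xi \in T_y$.}
\]
\item Each $y \in \Sigma(H)$ has a neighborhood in $X(H)$ that is homeomorphic, preserving strata, to the product of a ball in $T_y$ and a neighborhood of $y$ in $X(H) \cap (y+T_y^{\perp})$. The germs of $X(H)$ at all points of $\Sigma(H)$ are homeomorphic.
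\end{enumerate}
In particular, $X(H)$ has finitely many local topological types, and their number is bounded independently of $H$.
\end{maintheorem}

The theory also applies to morphisms, with no properness assumption.

\begin{maintheorem} \label{thm:C}
Let $\phi \colon X \to Y$ be a morphism of $\GL$-varieties, and let $X_1, \ldots, X_r$ be closed $\GL$-subvarieties of $X$. There is a finite partition of $Y$ into irreducible locally closed $\GL$-subvarieties $\Sigma$ such that, for every $H$, the map $\phi \colon X(H) \to Y(H)$ is a locally trivial topological fiber bundle over each $\Sigma(H)$. The local trivializations preserve each $X_j(H)$.
\end{maintheorem}

For example, fix the degrees of $g_i$ and $h_i$. As $f$ runs over the forms in $n$ variables, the variety of decompositions $f=\sum_{i=1}^r g_ih_i$ takes a number of topological types that is bounded independently of $n$. Theorems~\ref{thm:A} and~\ref{thm:C} also show that the six operations on sheaves preserve constructibility uniformly in $n$ (Corollary~\ref{cor:six}). They show too that the associated primes of all local cohomology modules with support in $X(\bC^n)$ come from one finite list (Corollary~\ref{cor:ass}).

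Finally, we show that the equations of a $\GL$-variety control the distance to it.

\begin{maintheorem} \label{thm:D}
Let $f \colon P \to Q$ be a polynomial transformation with non-empty zero locus $X$. There are $C, \theta>0$ such that $\dist(x, X(H)) \le C |f(x)|^{\theta}$ for every $H$ and all $x \in P(H)$ with $|x| \le 1$.
\end{maintheorem}

Whitney's conditions concern limits of tangent spaces. These lie in Grassmannians whose Pl\"ucker coordinates have degree growing with $n$, so noetherianity does not apply to them directly. We instead prove that the Hilbert polynomial of a tangent space, or of a limit of tangent spaces, bounds its number of generators (Theorem~\ref{thm:gotzmann}). From this we deduce that the distance from a vector to a tangent space can be estimated after applying a Gaussian random map to a space of fixed dimension (Theorem~\ref{thm:restrict}). Classical estimates in that one dimension then transfer to all dimensions.

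\subsection{Related work}

The closest earlier papers are \cite{CDD} and \cite{CDS}. We use their main theorems, together with Draisma's noetherianity theorem \cite{Dr} and Snowden's generic freeness theorem \cite{Sn}. Ideal-theoretic noetherianity and equivariant resolution of singularities, both discussed in \cite{CDD}, are neither used nor proved here. Our constants are not effective.

For a single finite dimensional variety, the stratification and triviality statements are due to Whitney, Thom, Mather, Verdier and Teissier; see \cite{Wh, Ve, Te}. The vector fields in \S\ref{s:triv} adapt Verdier's rugose fields \cite{Ve} to Hilbert space. The use of a linear growth bound in place of properness comes from \cite{Ra, KOS, DJ}. Theorem~\ref{thm:gotzmann} is modeled on Gotzmann's theorem \cite{Go}, and is close in spirit to the finiteness of generic initial ideals in \cite{DLL}. Random coordinate restrictions have been used to study tensor ranks in \cite{BC}.

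\subsection{Notation}

The following symbols recur:
\begin{description}[align=right,labelwidth=1.9cm,leftmargin=!]
\item[$V,W,U$] finite dimensional vector spaces, Hermitian when norms are used
\item[$gx$] the image of $x \in P(V)$ under the map induced by $g \colon V \to W$
\item[$\Sh_m F$] the functor $U \mapsto F(\bC^m \oplus U)$
\item[$\Gamma$] a Gaussian random map $V \to \bC^k$ (\S\ref{ss:gauss})
\item[$\pr_n$] the orthogonal projection $\ell^2 \to \bC^n$
\end{description}

\section{Background on $\GL$-varieties}

This section records the results that we import and sets up the metric language.

\subsection{Structure theory} \label{ss:structure}

Our $X(V)$ is the set of complex points of the variety denoted $X\{V^*\}$ in \cite{CDS}. A \emph{polynomial transformation} $P \to Q$ is a family of polynomial maps $P(V) \to Q(V)$ that is natural in $V$. Morphisms of $\GL$-varieties are restrictions of polynomial transformations. If $X$ is irreducible then so is every $X(V)$. The category of polynomial functors is semi-simple, and subfunctors of a functor $F$ of degree at most $d$ correspond to $\GL_d$-subrepresentations of $F(\bC^d)$.

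\begin{theorem} \label{thm:known}
Let $X$ be a $\GL$-variety.
\begin{enumerate}[(a)]
\item \cite{Dr} Descending chains of closed $\GL$-subvarieties of $X$ stabilize.
\item \cite{CDD} There is a closed $\GL$-subvariety $X_{\sing}$ with $X_{\sing}(V) \supset \Sing X(V)$ for all $V$, and with equality when $\dim V \gg 0$.
\item \cite[Theorem~3.3]{Sn} Suppose $X$ is irreducible, and let $M$ be a finitely $\GL$-generated module over its coordinate ring. There are $m$, a non-zero function $h$ on $X(\bC^m)$ and a polynomial functor $K$ such that, for all $U$, the evaluation of $M$ on $X(\bC^m \oplus U)$ is free of rank $\dim K(U)$ where $h \ne 0$.
\item \cite{CDS} Let $x$ be a point of the scheme $X$ outside $X_{\sing}$. There are $m$, a function $h$ on $X(\bC^m)$ with $h(x) \ne 0$, a smooth affine variety $B$ and a polynomial functor $K$ such that $X(\bC^m \oplus U)[1/h] \cong B \times K(U)$, naturally in $U$.
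\end{enumerate}
\end{theorem}

Part (d) is the implication (a) $\Rightarrow$ (f) of the main theorem of \cite{CDS}, after shrinking the neighborhood to a principal open set.

Let $Z_k \subset P(\bC^k)$ be closed and $\GL_k$-stable, hence stable under all endomorphisms of $\bC^k$. Then
\begin{equation} \label{eq:induced}
Z(V)=\{ x \in P(V) : gx \in Z_k \text{ for all } g \colon V \to \bC^k \}
\end{equation}
is a $\GL$-variety with $Z(\bC^k)=Z_k$. A finite dimensional $\GL_k$-stable space of equations for $Z_k$ defines a polynomial transformation with zero locus $Z$. The target of this transformation involves only partitions with at most $k$ rows. By Theorem~\ref{thm:known}(a), every $\GL$-variety in $P$ has the form \eqref{eq:induced} for $k \gg 0$.

\begin{definition}
A \emph{stratum} in $P$ is a difference $S=\ol{S} \setminus \partial S$ of $\GL$-varieties, where $\ol{S} \subset P$ is irreducible and $\ol{S}_{\sing} \subset \partial S \subsetneq \ol{S}$.
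\end{definition}

Each $S(V)$ is smooth and irreducible, or empty, and $S(V) \subset S(V \oplus U)$. As in the introduction, we fix a polynomial transformation $f_S$ with $\partial S=\ol{S} \cap f_S^{-1}(0)$, and use it to define the sets $S_R(V)$. These sets are compact.

\subsection{Gaussian restriction} \label{ss:gauss}

We embed each polynomial functor in a direct sum of tensor powers and give it the induced norm. Isometric inclusions and orthogonal projections of Hermitian spaces then induce maps of the same kind. Natural linear maps between tensor powers are linear combinations of permutations. Hence every polynomial transformation is bounded on balls, uniformly in $V$, and extends to a continuous polynomial map between the Hilbert completions.

Let $\Gamma \colon V \to \bC^k$ be the random map whose matrix entries, in orthonormal bases, are independent standard complex Gaussians.

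\begin{lemma} \label{lem:gauss}
Suppose $F$ involves only partitions with at most $k$ rows, and let $\epsilon>0$. There is $C$ such that, for all $V$ and $v \in F(V)$,
\[
\Pr\big( C^{-1}|v| \le |\Gamma v| \le C|v| \big) \ge 1-\epsilon .
\]
\end{lemma}

\begin{proof}
Wick's formula gives $\mathbf{E}\,(\Gamma^*\Gamma)^{\otimes j}=\sum_{\sigma \in S_j} k^{c(\sigma)} \sigma$ on $V^{\otimes j}$, where $c(\sigma)$ is the number of cycles of $\sigma$. This central element acts on the $\lambda$-isotypic part by $\prod_{(a,b) \in \lambda}(k+b-a)$. If $\lambda$ has at most $k$ rows then each factor lies between $1$ and $k+j$. Thus
\[
|v|^2 \le \mathbf{E}|\Gamma v|^2 \le (k+d)^d |v|^2, \qquad d=\deg F.
\]
The upper bound now follows from Markov's inequality. For the lower bound, apply the inequality of Carbery and Wright \cite[Theorem~8]{CW} to $q=|\Gamma v|^2$. It states that a non-zero real polynomial $q$ of degree at most $D$ in Gaussian variables satisfies $\Pr(|q| \le t\,\mathbf{E}|q|) \le cDt^{1/D}$, with $c$ an absolute constant.
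\end{proof}

\begin{corollary} \label{cor:tight}
Let $S \subset P$ be a stratum, and suppose $P$ and the target of $f_S$ involve only partitions with at most $k$ rows. If $x \in S(V)$ then $\Gamma x \in S(\bC^k)$ almost surely. Given $R$ and $\epsilon$, there is $R'$ such that $\Pr(\Gamma x \in S_{R'}(\bC^k)) \ge 1-\epsilon$ for all $V$ and $x \in S_R(V)$.
\end{corollary}

\begin{proof}
Apply the lemma to $x$ and to $f_S(x)$, using $f_S(\Gamma x)=\Gamma f_S(x)$.
\end{proof}

\subsection{Hilbert completions}

Since $\pr_n x \to x$, a point $x \in P(\ell^2)$ lies in $X(\ell^2)$ if and only if $\pr_n x \in X(\bC^n)$ for all $n$. For a stratum we put $S(\ell^2)=\ol{S}(\ell^2) \setminus \partial S(\ell^2)$. If $x \in S(\ell^2)$ then $\pr_n x \in S(\bC^n)$ for $n \gg 0$.

\begin{proposition} \label{prop:manifold}
Let $S \subset P$ be a stratum. Then $S(\ell^2)$ is a connected complex submanifold of $P(\ell^2)$. Its tangent space $T_x$ consists of the $\eta \in P(\ell^2)$ with $\pr_n \eta \in T_{\pr_n x}$ for all $n \gg 0$.
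\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:known}(d) to $x \in S(\ell^2)$, and embed $B$ in some $\bC^a$. The isomorphism and its inverse are given by polynomial transformations between $\bC^a \oplus K$ and $\Sh_m P$, divided by powers of $h$. So they extend holomorphically to the completions. We obtain a holomorphic map $i \colon B \times K(\ell^2) \to P(\ell^2)$ with image $\ol{S}(\ell^2) \cap \{h \ne 0\}$, and a holomorphic left inverse $r$ defined on the open set $\{h \ne 0\}$ of $P(\ell^2)$. Hence the image is a submanifold. Tangent vectors to it clearly satisfy the stated condition. Conversely, if $\eta$ satisfies the condition then $\eta=di(dr(\eta))$, because this holds after applying each $\pr_n$.

For large $n$, scaling the orthogonal complement of $\bC^n$ by $t \in [0,1]$ gives a path in $S(\ell^2)$ from $\pr_n x$ to $x$. The sets $S(\bC^n)$ are connected and nested, so $S(\ell^2)$ is connected.
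\end{proof}

This proves Theorem~\ref{thm:B}(a), once the canonical strata are constructed. We note one consequence:
\begin{equation} \label{eq:weak}
\text{if $\eta_n \in T_{\pr_n x}$ is a bounded sequence, then its weak limit points lie in $T_x$.}
\end{equation}
Indeed, $\pr_j \eta_n \in T_{\pr_j x}$ whenever $n \ge j \gg 0$.

\section{Some linear algebra} \label{s:linear}

In this section, we study linear subspaces of $F(V)$ that extend naturally when $V$ is enlarged. Tangent spaces of $\GL$-varieties are the motivating case. We fix a polynomial functor $F$ and an integer $d \ge \max(1,\deg F)$.

\subsection{Subfunctors over $V$}

\begin{definition}
A \emph{$V$-subfunctor} $N$ of $F$ is a family of subspaces $N(U) \subset F(V \oplus U)$ such that $hN(U) \subset N(U')$ for every linear map $h \colon V \oplus U \to V \oplus U'$ that is the identity on $V$. Its \emph{Hilbert polynomial} is the polynomial $p$ satisfying $\dim N(U)=p(\dim V+\dim U)$ for all $U$.
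\end{definition}

The polynomial $p$ exists because $U \mapsto N(U)$ is a polynomial functor. The subspace of $F(V)$ that interests us is $N(0)$.

Given $g \colon V \to W$, we define a $W$-subfunctor $gN$ as follows. The space $(gN)(U)$ is the sum of the spaces $\tilde{g}N(U')$, over all linear maps $\tilde{g} \colon V \oplus U' \to W \oplus U$ that extend $g$. We have $g'(gN)=(g'g)N$, since an extension of $g'g$ factors through $g \oplus \id$. If $g$ is surjective then $(gN)(U)=(g \oplus \id)N(U)$.

Let $F_j(V) \subset F(V \oplus \bC^j)$ be the subspace of weight $(1,\ldots,1)$ for the diagonal torus of $\GL_j$, and put $N_j=N(\bC^j) \cap F_j(V)$. The spaces $N_0,\ldots,N_d$ generate $N$. For $a \in F_j(V)$ and $z_1,\ldots,z_j \in V$, let $\mu_a(z_1 \otimes \cdots \otimes z_j)$ be the image of $a$ under the map $(\id,z_1,\ldots,z_j) \colon V \oplus \bC^j \to V$. This is multilinear in the $z_i$, linear in $a$, and natural in $V$.

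More generally, put $A=\bigoplus_{j=0}^d F_j^{\oplus r}$ and $E(V)=\bigoplus_{j=0}^d (V^{\otimes j})^{\oplus r}$. A tuple $a \in A(V)$ defines a linear map $\mu_a \colon E(V) \to F(V)$. The $V$-subfunctor $\langle a \rangle$ generated by the entries of $a$ is given by
\[
\langle a \rangle(U)=\mu_a\big(E(V \oplus U)\big),
\]
where $a$ is regarded as an element of $A(V \oplus U)$. It satisfies $g\langle a \rangle=\langle ga \rangle$.

\subsection{Boundedness}

\begin{lemma} \label{lem:rank}
Fix $r$. As $V$ and $a \in A(V)$ vary, only finitely many Hilbert polynomials of subfunctors $\langle a \rangle$ occur. There is $m_0$ such that, for all $V$, $a$ and $m \ge m_0$, the subfunctors $\langle a \rangle$ and $\langle ga \rangle$ have the same Hilbert polynomial for $g$ in a Zariski dense open subset of $\Hom(V,\bC^m)$.
\end{lemma}

\begin{proof}
We prove this for the points of a closed $\GL$-subvariety $Y \subset A$, by noetherian induction. We may assume $Y$ is irreducible. Let $M$ be the cokernel of the transpose $\mu^* \colon F^* \otimes \cO_Y \to E^* \otimes \cO_Y$. Its fiber at $b$ is dual to $\ker \mu_b$. By Theorem~\ref{thm:known}(c), there are $m_1$, a non-zero function $h$ on $Y(\bC^{m_1})$ and a polynomial $q$ such that $\mu_b$ has rank $q(m_1+\dim U)$ for all $b \in Y(\bC^{m_1} \oplus U)$ with $h(b) \ne 0$.

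The points $a$ with $h(ga)=0$ for all $g \colon V \to \bC^{m_1}$ form a proper closed $\GL$-subvariety of $Y$, which is covered by the induction. Let $a$ be any other point. For $m \ge m_1$ and general $g \colon V \to \bC^m$ we have $h(ga) \ne 0$, so $\langle ga \rangle$ has Hilbert polynomial $q$. Now take $m$ large enough that a general $g$ is also injective. Then $\langle a \rangle$ and $\langle ga \rangle$ have the same Hilbert polynomial, so $\langle a \rangle$ has Hilbert polynomial $q$.
\end{proof}

The next theorem removes the hypothesis on the number of generators.

\begin{theorem} \label{thm:gotzmann}
Fix a polynomial $p$. There are $r$ and $m_0$ such that, for every $V$, every $V$-subfunctor $N \subset F$ with Hilbert polynomial $p$ has the following properties.
\begin{enumerate}[(a)]
\item It is generated by at most $r$ elements of $N_0 \cup \cdots \cup N_d$.
\item If $m \ge m_0$, then $gN$ has Hilbert polynomial $p$ for all $g$ in a Zariski dense open subset of $\Hom(V,\bC^m)$.
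\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rank}, it suffices to prove (a). In this proof, ``bounded'' means bounded in terms of $F$ and $p$. We show by descending induction on $j$ that $N$ contains a $V$-subfunctor $N'$, generated by a bounded number of elements, with $N'_i=N_i$ for all $i>j$. For $j=d$ we take $N'=0$, and the case $j=-1$ is (a).

Suppose $N'$ is given for some $j \ge 0$. By Lemma~\ref{lem:rank}, its Hilbert polynomial $q$ lies in a finite set that depends only on $F$ and $p$. The polynomial functor $U \mapsto N(U)/N'(U)$ has no multilinear part in degrees above $j$, so it has degree at most $j$. Therefore
\[
(p-q)(\dim V+u)=\dim N(\bC^u)/N'(\bC^u)=\frac{\dim (N_j/N'_j)}{j!}\, u^j+O(u^{j-1}).
\]
So $p-q$ has degree at most $j$, and $\dim(N_j/N'_j)$ is $j!$ times the coefficient of $t^j$ in $(p-q)(t)$. This number does not depend on $\dim V$, and so it is bounded. Adjoining lifts of a basis of $N_j/N'_j$ to $N'$ completes the inductive step.
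\end{proof}

\subsection{The restriction theorem}

We first show that a complement to a projection of $N$ spans $F$ modulo $N$.

\begin{lemma} \label{lem:graph}
Let $N$ be a $(\bC^m \oplus W)$-subfunctor of $F$, and let $\pi \colon \bC^m \oplus W \to \bC^m$ be the projection. Let $K$ be a polynomial subfunctor of $\Sh_m F$ that is complementary to $\pi N$. Then
\[
N(0)+K(W)=F(\bC^m \oplus W).
\]
In particular, $\dim (\pi N)(W) \le \dim N(0)$.
\end{lemma}

\begin{proof}
The surjection $N(U) \to (\pi N)(U)$ of polynomial functors in $U$ has a natural section $\sigma$. Take $U=W$, and let $h \colon \bC^m \oplus W \oplus W \to \bC^m \oplus W$ add the two copies of $W$. Then $h\sigma$ maps $(\pi N)(W)$ into $N(0)$.

Grade $F(\bC^m \oplus W)$ by degree in $W$, and let $y \in (\pi N)(W)$ have degree $j$. The element $\sigma(y)$ has degree $j$ in the second copy of $W$, and its component of degree $0$ in the first copy is $y$. Thus $h\sigma(y)-y$ is a sum of terms of degree greater than $j$. The endomorphism $y+\kappa \mapsto h\sigma(y)+\kappa$ of $(\pi N)(W) \oplus K(W)=F(\bC^m \oplus W)$ is therefore unipotent, and hence surjective.
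\end{proof}

We now come to the key result.

\begin{theorem} \label{thm:restrict}
Fix a polynomial $p$. For all sufficiently large $k$ and every $\epsilon>0$, there is a constant $C$ with the following property. Let $V$ be any Hermitian space, let $N \subset F$ be a $V$-subfunctor with Hilbert polynomial $p$, and let $v \in F(V)$. Then $\Gamma N$ has Hilbert polynomial $p$ almost surely, and with probability at least $1-\epsilon$,
\[
\dist\big(v,N(0)\big) \le C \dist\big(\Gamma v,(\Gamma N)(0)\big).
\]
\end{theorem}

\begin{proof}
Write $k=m+d$, with $m \ge m_0$ as in Theorem~\ref{thm:gotzmann}. That theorem gives the first assertion. Let $\pi \colon \bC^k=\bC^m \oplus \bC^d \to \bC^m$ be the projection.

\emph{Step 1.} Let $\cQ$ be the set of $\bC^k$-subfunctors of $F$ with Hilbert polynomial $p$. It is a closed subset of the product over $u \ge 0$ of the Grassmannians of $p(k+u)$-planes in $F(\bC^k \oplus \bC^u)$. Thus $\cQ$ is compact and metrizable.

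For $M \in \cQ$, put $R(M)=(\pi M)(\bC^d) \subset F(\bC^k)$. This is the image of $M(\bC^d)$ under a fixed linear map, so its dimension is lower semicontinuous in $M$. By Lemma~\ref{lem:graph}, that dimension is at most $p(k)$. Hence
\[
\cU=\{M \in \cQ : \dim R(M)=p(k)\}
\]
is open, and $R$ is continuous on $\cU$.

The space $R(M)^{\perp}$ is a $\GL_d$-subrepresentation of $F(\bC^k)$. It therefore equals $K(\bC^d)$ for a unique complement $K$ to $\pi M$ in $\Sh_m F$. For $M \in \cU$, Lemma~\ref{lem:graph} and a dimension count give
\[
F(\bC^k)=M(0) \oplus R(M)^{\perp}.
\]
Let $\psi(M)$ be the operator norm of the projection onto the second summand along the first. The function $\psi$ is continuous on $\cU$. We put $\psi=\infty$ outside $\cU$.

\emph{Step 2.} We claim that there is $C_1$ such that, for every $M \in \cQ$, a Haar random unitary $u \in \mathbf{U}(k)$ satisfies $\Pr(\psi(uM)>C_1) \le \epsilon/2$.

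If not, there is a convergent sequence $M_i \to M$ in $\cQ$ with $\Pr(\psi(uM_i)>i)>\epsilon/2$. The group $\mathbf{U}(k)$ is Zariski dense in $\GL_k$. So Theorem~\ref{thm:gotzmann}(b), applied to $g=\pi u$, shows that $uM \in \cU$ for almost all $u$. For each such $u$ we have $\psi(uM_i) \to \psi(uM)<\infty$. Dominated convergence now gives a contradiction, and the claim follows.

Since $u\Gamma$ and $\Gamma$ have the same distribution, we conclude that
\begin{equation} \label{eq:psi}
\Pr\big(\psi(\Gamma N)>C_1\big) \le \epsilon/2 .
\end{equation}

\emph{Step 3.} Write $\Gamma=(G,G')$, where $G \colon V \to \bC^m$ and $G' \colon V \to \bC^d$ are independent. Fix $G$, and let $K \subset \Sh_m F$ be the complement to $GN$ with $K(\bC^d)=(GN)(\bC^d)^{\perp}$. Let $\iota=(G,\id) \colon V \to \bC^m \oplus V$. By Lemma~\ref{lem:graph}, applied to $\iota N$, we can write
\[
\iota v=w+z, \qquad w \in (\iota N)(0), \quad z \in K(V).
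\]
The element $z$ depends on $G$ but not on $G'$. The orthogonal projection $\bC^m \oplus V \to V$ is a left inverse of $\iota$. It takes $\iota v$ to $v$, and it takes $w$ into $N(0)$. Hence
\begin{equation} \label{eq:one}
\dist(v,N(0)) \le |z|.
\end{equation}

Next apply $\id \oplus G'$. This writes $\Gamma v$ as the sum of an element of $(\Gamma N)(0)$ and the element $z'=(\id \oplus G')z$ of $K(\bC^d)=R(\Gamma N)^{\perp}$. Thus, whenever $\Gamma N \in \cU$,
\begin{equation} \label{eq:two}
|z'| \le \psi(\Gamma N) \dist\big(\Gamma v,(\Gamma N)(0)\big).
\end{equation}

Finally, apply Lemma~\ref{lem:gauss} to the functor $\Sh_m F$, which has degree at most $d$, and the Gaussian map $G'$. It gives $C_2$, independent of $V$ and $z$, such that $|z| \le C_2|z'|$ with probability at least $1-\epsilon/2$ over $G'$. Combining this with \eqref{eq:psi}, \eqref{eq:one} and \eqref{eq:two} proves the theorem with $C=C_1C_2$.
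\end{proof}

\subsection{Tangent spaces}

\begin{corollary} \label{cor:tangent}
Let $S \subset P$ be a stratum. For all sufficiently large $k$ there is $C$ with the following property. Let $x \in S(V)$, let $v \in P(V)$, and let $D$ be a linear automorphism of the functor $P$. Then with probability at least $9/10$ we have $\Gamma x \in S(\bC^k)$ and
\[
\dist(v,DT_x) \le C \dist(\Gamma v, DT_{\Gamma x}).
\]
\end{corollary}

\begin{proof}
The tangent spaces $N_x(U)=T_x\,\ol{S}(V \oplus U)$ form a $V$-subfunctor of $P$. The variety $\ol{S}(V \oplus U)$ is irreducible and smooth at $x$. So the Hilbert polynomial of $N_x$ takes the value $\dim \ol{S}(\bC^n)$ at every $n \ge \dim V$, and it is a polynomial $p$ that does not depend on $V$ or $x$. The same holds for $DN_x$.

By Corollary~\ref{cor:tight}, $\Gamma x \in S(\bC^k)$ almost surely. Functoriality gives $\Gamma(DN_x) \subset DN_{\Gamma x}$. Almost surely both sides have Hilbert polynomial $p$, so they are equal. Now apply Theorem~\ref{thm:restrict} to $DN_x$.
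\end{proof}

The freedom to choose $D$ lets us transfer bounds on solutions of linear equations.

\begin{corollary} \label{cor:lift}
Let $S \subset P \oplus Q$ be a stratum, and let $\phi$ be the projection to $Q$. For all sufficiently large $k$ there is $C$ with the following property. Let $x \in S(V)$, $\xi \in Q(V)$ and $M \ge 0$. Suppose that, with probability at least $1/2$, the vector $\Gamma \xi$ has a preimage in $T_{\Gamma x}$ of norm at most $M$. Then $\xi$ has a preimage in $T_x$ of norm at most $CM+|\xi|$.
\end{corollary}

\begin{proof}
For $t>0$, let $D_t$ act by $t$ on $P$ and by the identity on $Q$. With probability at least $1/2$ we have $\dist((0,\Gamma\xi),D_tT_{\Gamma x}) \le tM$. By Corollary~\ref{cor:tangent}, $\dist((0,\xi),D_tT_x) \le CtM$, with $C$ independent of $t$. So there is $(\alpha_t,\beta_t) \in T_x$ with $|\alpha_t| \le CM$ and $|\beta_t-\xi| \le CtM$. Take a limit point as $t \to 0$.
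\end{proof}

\section{The main theorem}

In this section, we prove Theorem~\ref{thm:A} and Theorem~\ref{thm:B}(b).

\subsection{Verdier's condition}

Let $S$ and $\Sigma$ be submanifolds of a Hilbert space, possibly finite dimensional. The pair $(S,\Sigma)$ satisfies \emph{condition} (w) at $y_0 \in \Sigma$ if there is $C$ such that
\begin{equation} \label{eq:w}
\dist(\xi,T_xS) \le C\,|x-y|\,|\xi|
\end{equation}
for all $x \in S$ and $y \in \Sigma$ near $y_0$ and all $\xi \in T_y\Sigma$. This is an open condition on $y_0$, and it is preserved by linear automorphisms. It holds if $S=\Sigma$, and it holds vacuously if $y_0 \notin \ol{S}$.

We need the following classical theorem; see \cite[Th\'eor\`eme~2.2]{Ve} and \cite[Ch.~V, Th\'eor\`eme~1.2, and Ch.~VI]{Te}.

\begin{theorem} \label{thm:classical}
Let $S,\Sigma \subset \bC^N$ be smooth irreducible locally closed subvarieties with $\Sigma \subset \ol{S} \setminus S$. Condition \textup{(w)} holds at a point of $\Sigma$ if and only if Whitney's condition \textup{(b)} does. The points where it fails form a proper Zariski closed subset of $\Sigma$.
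\end{theorem}

\begin{lemma} \label{lem:transfer}
Let $S,\Sigma \subset P$ be strata, and let $k$ be sufficiently large. Let $\cK \subset \Sigma(\bC^k)$ be a compact set, and suppose $(S(\bC^k),\Sigma(\bC^k))$ satisfies \textup{(w)} at each point of $\cK$. There is $C$ such that \eqref{eq:w} holds for all $V$, all $x \in S(V)$, all $y \in \Sigma(V)$ with $\Pr(\Gamma y \in \cK) \ge 1/2$, and all $\xi \in T_y$.
\end{lemma}

\begin{proof}
By compactness, there are $\delta, C_0>0$ such that $\dist(\xi',T_{x'}) \le C_0|x'-y'||\xi'|$ whenever $y' \in \cK$, $\xi' \in T_{y'}$, and $x' \in S(\bC^k)$ is within $\delta$ of $y'$. Taking $C_0 \ge 1/\delta$, this holds for all $x' \in S(\bC^k)$.

By Corollary~\ref{cor:tangent} and Lemma~\ref{lem:gauss}, there is $C_1$ such that each of the following has probability at least $9/10$:
\[
\dist(\xi,T_x) \le C_1\dist(\Gamma\xi,T_{\Gamma x}), \qquad
|\Gamma(x-y)| \le C_1|x-y|, \qquad |\Gamma\xi| \le C_1|\xi|.
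\]
So some $\Gamma$ satisfies all three and also has $\Gamma y \in \cK$. Since $\Gamma\xi \in T_{\Gamma y}$, we obtain \eqref{eq:w} with $C=C_0C_1^3$.
\end{proof}

\subsection{The failure locus}

\begin{proposition} \label{prop:failure}
Let $S,\Sigma \subset P$ be strata with $\Sigma \subset \partial S$. There is a $\GL$-variety $Z=Z(S,\Sigma)$, with $\partial\Sigma \subset Z \subsetneq \ol{\Sigma}$, such that for $n \gg 0$ condition \textup{(w)} for $(S(\bC^n),\Sigma(\bC^n))$ fails exactly on $Z(\bC^n) \cap \Sigma(\bC^n)$.
\end{proposition}

\begin{proof}
Choose $n_0$ so that $\Sigma(\bC^{n_0})$ is non-empty and Lemma~\ref{lem:transfer} applies to all $k \ge n_0$. For $n \ge n_0$, let $Z_n$ be the union of $\partial\Sigma(\bC^n)$ and the failure locus in $\Sigma(\bC^n)$. By Theorem~\ref{thm:classical}, $Z_n$ is a proper closed $\GL_n$-stable subvariety of $\ol{\Sigma}(\bC^n)$. We claim that
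\begin{equation} \label{eq:compatible}
Z_{n'} \cap P(\bC^n)=Z_n \qquad \text{for $n' \ge n \ge n_0$.}
\end{equation}
It suffices to consider a point $y_0 \in \Sigma(\bC^n)$.

Suppose (w) holds at $y_0$ in dimension $n'$. The orthogonal projection to $P(\bC^n)$ fixes the points of $S(\bC^n)$ and $\Sigma(\bC^n)$, and it respects their tangent spaces. So (w) holds at $y_0$ in dimension $n$.

Conversely, suppose $y_0 \notin Z_n$. Choose a compact set $\mathcal{G} \subset \Hom(\bC^{n'},\bC^n)$ of Gaussian measure at least $1/2$, all of whose elements are invertible on $\bC^n$. Then $\mathcal{G}y_0$ lies in the open subset $\ol{\Sigma}(\bC^n) \setminus Z_n$ of $\ol{\Sigma}(\bC^n)$. So does the compact set $\cK=\mathcal{G}\mathcal{N}$, if $\mathcal{N}$ is a small compact neighborhood of $y_0$ in $\Sigma(\bC^{n'})$. Lemma~\ref{lem:transfer}, with $k=n$, gives \eqref{eq:w} for all $y \in \mathcal{N}$. Thus $y_0 \notin Z_{n'}$, and \eqref{eq:compatible} is proved.

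For $a,b \ge n_0$, any linear map $\bC^a \to \bC^b$ extends to an endomorphism of a larger space $\bC^c$, and that endomorphism preserves $Z_c$. By \eqref{eq:compatible}, the map carries $Z_a$ into $Z_b$. Hence the $Z_n$ are the evaluations of a $\GL$-variety $Z$.
\end{proof}

\subsection{The theorem}

We prove a slightly more general statement, which is needed for morphisms.

\begin{theorem} \label{thm:strat}
Let $X \subset P$ be a $\GL$-variety, with closed $\GL$-subvarieties $X_1,\ldots,X_r$. There is a finite chain $X=X^0 \supset \cdots \supset X^s=\varnothing$ of closed $\GL$-subvarieties with the following properties.
\begin{enumerate}[(a)]
\item The irreducible components of the sets $X^i \setminus X^{i+1}$ are disjoint strata. Each $X_j$, and the closure of each stratum, is a union of strata.
\item For each stratum $\Sigma$ and each $R$, there is $C$ such that $\dist(\xi,T_x) \le C|x-y||\xi|$ for all $H$, $x \in X(H)$, $y \in \Sigma_R(H)$ and $\xi \in T_y$.
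\item If $r=0$, then $X^{\bullet}(\bC^n)$ is the canonical Whitney filtration of $X(\bC^n)$ for $n \gg 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $X^0,\ldots,X^i$ have been constructed. We refer to the components of $X^j \setminus X^{j+1}$, for $j<i$, as the earlier strata. Define $X^{i+1}$ to be the union of $X^i_{\sing}$ and the following sets, where $\Sigma$ runs over the components of $X^i \setminus X^i_{\sing}$:
\begin{itemize}
\item the sets $\ol{\Sigma} \cap W$, where $W$ is one of the $X_j$ or the closure of an earlier stratum, and $W$ does not contain $\Sigma$;
\item the sets $Z(S,\Sigma)$ of Proposition~\ref{prop:failure}, where $S$ is an earlier stratum with $\Sigma \subset \ol{S}$.
\end{itemize}
Then $X^{i+1}$ is a closed $\GL$-subvariety that contains no irreducible component of $X^i$. By noetherianity, the process reaches the empty set. Property (a) holds by construction.

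For $n \gg 0$, evaluation on $\bC^n$ preserves the irreducible components and the non-inclusions among the finitely many $\GL$-varieties involved. By Theorem~\ref{thm:known}(b) and Proposition~\ref{prop:failure}, it also commutes with forming singular loci and failure loci. So if $r=0$ the construction evaluates to the one defining the canonical filtration. This proves (c).

For (b), let $S$ and $\Sigma$ be any two strata. Either $S=\Sigma$, or $\Sigma$ is disjoint from $\ol{S}$, or $S$ is earlier than $\Sigma$ and the failure locus has been removed from $\Sigma$. In each case, for $k$ large, (w) holds at every point of $\Sigma(\bC^k)$. By Corollary~\ref{cor:tight}, there is $R'$ such that $\Pr(\Gamma y \in \Sigma_{R'}(\bC^k)) \ge 1/2$ for all $V$ and $y \in \Sigma_{2R}(V)$. Lemma~\ref{lem:transfer}, with $\cK=\Sigma_{R'}(\bC^k)$, proves (b) for finite dimensional $H$, even with $2R$ in place of $R$.

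Now let $H=\ell^2$. For large $n$ we have $\pr_n y \in \Sigma_{2R}(\bC^n)$. So there are $\eta_n \in T_{\pr_n x}$ with $|\eta_n-\pr_n\xi| \le C|x-y||\xi|$. A weak limit point $\eta$ lies in $T_x$ by \eqref{eq:weak}, and it satisfies $|\eta-\xi| \le C|x-y||\xi|$.
\end{proof}

The case $r=0$ gives Theorem~\ref{thm:B}(b). It also gives Theorem~\ref{thm:A}, since by Theorem~\ref{thm:classical} condition (w) implies Whitney's conditions for every $n$.

\section{Local triviality} \label{s:triv}

In this section, we integrate vector fields to prove Theorem~\ref{thm:B}(c) and Theorem~\ref{thm:C}.

\subsection{An isotopy lemma}

The next result has nothing to do with the group $\GL$. Completeness and a growth bound play the role usually played by compactness.

\begin{proposition} \label{prop:isotopy}
Let $\pi \colon E \to L$ be a bounded linear map of Hilbert spaces, let $\Omega \subset E$ be open, and let $A=A^0 \supset \cdots \supset A^s=\varnothing$ be closed subsets of $\Omega$. Suppose each $A^i \setminus A^{i+1}$ is a finite disjoint union of submanifolds that are open in it, which we call strata. Assume:
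\begin{enumerate}[(i)]
\item Every pair of strata satisfies \textup{(w)} at every point.
\item There is $M$ such that, for all $x \in A$, each $\xi \in L$ has a preimage in $T_x$ of norm at most $M(1+|x|)|\xi|$.
\end{enumerate}
Then there are an open set $\cD \subset A \times L$ containing $A \times \{0\}$ and a continuous map $\Phi \colon \cD \to A$, with $\Phi(x,\xi)$ in the stratum of $x$, such that
\[
\Phi(x,0)=x, \qquad \pi\Phi(x,\xi)=\pi x+\xi, \qquad \Phi(\Phi(x,\xi),-\xi)=x .
\]
If $(x,\xi) \notin \cD$, then for some $\tau \in (0,1]$ the path $\Phi(x,t\xi)$ is defined for $0 \le t<\tau$ and converges to a point outside $\Omega$ as $t \to \tau$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We construct bounded linear maps $\sigma(x) \colon L \to T_x$, for $x \in A$, such that $\pi\sigma(x)=\id$ and $\|\sigma(x)\| \le M'(1+|x|)$ for some constant $M'$. We also require that each $y_0 \in A$ have a neighborhood on which
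\begin{equation} \label{eq:rugose}
\|\sigma(x)-\sigma(y)\| \le C|x-y| \qquad \text{for $x \in A$ and $y$ in the stratum of $y_0$.}
\end{equation}
Suppose this has been done with $A^{i+1}$ in place of $A$. We extend $\sigma$ to $A^i$.

We begin with a Dugundji extension \cite{Du}. Put $\delta(z)=\dist(z,A^{i+1})$. Choose a locally finite, locally Lipschitz partition of unity $(\chi_\alpha)$ on $\Omega \setminus A^{i+1}$, with $\chi_\alpha$ supported within distance $\min(\delta(z_\alpha),1)/2$ of a point $z_\alpha \in \Omega \setminus A^{i+1}$. If $\delta(z_\alpha)<1$, choose $y_\alpha \in A^{i+1}$ with $|y_\alpha-z_\alpha| \le 2\delta(z_\alpha)$ and put $\sigma_\alpha=\sigma(y_\alpha)$. Otherwise put $\sigma_\alpha=0$. Let $\tilde{\sigma}=\sum \chi_\alpha \sigma_\alpha$.

If $\chi_\alpha(x) \ne 0$ and $\delta(z_\alpha)<1$, then $|x-y_\alpha| \le \min(5\delta(x),3)$. So $\|\tilde{\sigma}(x)\| \le 4M'(1+|x|)$. If $\delta(x)<1/2$, then every $\alpha$ with $\chi_\alpha(x) \ne 0$ has $\delta(z_\alpha)<1$, and $|y_\alpha-y| \le 6|x-y|$ for all $y \in A^{i+1}$. Hence near any $y_0 \in A^{i+1}$ we have
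\begin{equation} \label{eq:tilde}
\|\tilde{\sigma}(x)-\sigma(y)\| \le 6C|x-y| \qquad \text{for $y$ in the stratum of $y_0$.}
\end{equation}

For $x \in A^i \setminus A^{i+1}$, let $\sigma(x)\xi$ be the point of the affine space $\{\eta \in T_x : \pi\eta=\xi\}$ nearest to $\tilde{\sigma}(x)\xi$. Explicitly,
\[
\sigma(x)=R_x+\Pi_x\tilde{\sigma}(x),
\]
where $R_x\xi$ is the shortest preimage of $\xi$ in $T_x$ and $\Pi_x$ is the orthogonal projection onto $T_x \cap \ker\pi$. By (ii), $\sigma$ has linear growth. The operators $R_x$ and $\Pi_x$ vary smoothly on each stratum, so \eqref{eq:rugose} holds on $A^i$ near the points of $A^i \setminus A^{i+1}$.

Now let $y_0 \in A^{i+1}$. Take $x \in A^i \setminus A^{i+1}$ and $y$ in the stratum of $y_0$, both near $y_0$, and take $|\xi|=1$. By (i), there is $\eta \in T_x$ within $O(|x-y|)$ of $\sigma(y)\xi$. Adding $R_x(\xi-\pi\eta)$, which is also $O(|x-y|)$, we may assume $\pi\eta=\xi$. By \eqref{eq:tilde}, $\eta$ is within $O(|x-y|)$ of $\tilde{\sigma}(x)\xi$. The same is then true of the nearest point $\sigma(x)\xi$. This proves \eqref{eq:rugose} on $A^i$.

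\emph{Step 2.} For $x \in A$ and $\xi \in L$, solve $\gamma'=\sigma(\gamma)\xi$ with $\gamma(0)=x$ in the stratum of $x$, where the equation is locally Lipschitz. Let $\cD$ be the set of pairs for which the solution exists on $[0,1]$, and put $\Phi(x,\xi)=\gamma(1)$. The three identities are immediate.

Suppose the maximal solution ends at a time $\tau \le 1$. By linear growth, $\gamma$ has bounded speed, so it converges to a point $z \in E$. Suppose $z \in \Omega$. Then $z \in A$, and by maximality $z$ lies in a different stratum from $x$. Let $\beta$ be the solution in the stratum of $z$ with $\beta(\tau)=z$. By \eqref{eq:rugose}, $|\gamma'-\beta'| \le C|\xi||\gamma-\beta|$ for $t$ near $\tau$. Gronwall's inequality forces $\gamma=\beta$ there, a contradiction. So $z \notin \Omega$.

Finally, let $\beta$ be the solution for a pair $(y,\xi) \in \cD$. The arc $\beta([0,1])$ is compact and lies in one stratum. So there are $C, \rho>0$ such that the $\rho$-neighborhood of the arc lies in $\Omega$, and $\|\sigma(z)-\sigma(\beta(t))\| \le C|z-\beta(t)|$ for all $z \in A$ within $\rho$ of $\beta(t)$. As long as the solution $\gamma$ for a nearby pair $(x,\zeta)$ stays within $\rho$ of $\beta$, it satisfies
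\[
|\gamma'-\beta'| \le C|\zeta||\gamma-\beta|+\|\sigma(\beta)\|\,|\zeta-\xi|.
\]
By Gronwall's inequality, $\gamma$ exists on $[0,1]$ and tends uniformly to $\beta$ as $(x,\zeta) \to (y,\xi)$. Thus $\cD$ is open and $\Phi$ is continuous.
\end{proof}

\subsection{Singular points}

\begin{proof}[Proof of Theorem~\ref{thm:B}(c)]
Let $y \in \Sigma(H)$, let $L=T_y$, and let $\pi \colon P(H) \to L$ be the orthogonal projection. By Theorem~\ref{thm:B}(b), there is a ball $\Omega$ about $y$ such that $\dist(\xi,T_x) \le |\xi|/2$ for all $x \in X(H) \cap \Omega$ and $\xi \in L$. Summing a geometric series, each $\xi \in L$ has a preimage in $T_x$ of norm at most $2|\xi|$. So Proposition~\ref{prop:isotopy} applies to $A=X(H) \cap \Omega$.

Let $\mathcal{N}$ be a small open neighborhood of $y$ in $A \cap (y+L^{\perp})$, and let $B$ be a small ball about $0$ in $L$, so that $\mathcal{N} \times B \subset \cD$. The map
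\[
z \mapsto \big(\Phi(z,\pi y-\pi z),\ \pi z-\pi y\big)
\]
is continuous on an open subset of $A$, and it inverts $\Phi$ on $\mathcal{N} \times B$. Hence $\Phi$ is a stratum-preserving homeomorphism from $\mathcal{N} \times B$ onto an open neighborhood of $y$.

The image of $\{y\} \times B$ contains a neighborhood of $y$ in $\Sigma(H)$, since $\pi$ is a local coordinate on $\Sigma(H)$ at $y$. So the homeomorphism type of the germ of $X(H)$ is locally constant on $\Sigma(H)$. It is constant because $\Sigma(H)$ is connected.
\end{proof}

\subsection{Morphisms}

We now verify hypothesis (ii) of Proposition~\ref{prop:isotopy} for a morphism. In a single dimension, this is the standard fact that generalized critical values are not dense; compare \cite{KOS, DJ}.

\begin{proposition} \label{prop:malgrange}
Let $S \subset P \oplus Q$ be a stratum, let $\phi$ be the projection to $Q$, and let $Y \subset Q$ be an irreducible $\GL$-variety containing $\phi(S)$. There is a stratum $\Sigma$ with closure $Y$ such that, for each $R$, there is $M$ with the following property. For all $H$ and all $x \in S(H)$ with $y=\phi(x) \in \Sigma_R(H)$, each $\xi \in T_y$ has a preimage in $T_x$ of norm at most $M(1+|x|)|\xi|$.
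\end{proposition}

\begin{proof}
If $\phi(S)$ is not dense in $Y$, we take $\Sigma$ disjoint from its closure. So assume it is dense, and fix a large $k$.

We first work in dimension $k$. Let $\mathbf{P}$ be the projective completion of $P(\bC^k)$, and take the closure of $S(\bC^k)$ in $\mathbf{P} \times Y(\bC^k)$. Choose a resolution $\tilde{S}$ of this closure that is an isomorphism over $S(\bC^k)$, and such that the complement $\Delta$ of $S(\bC^k)$ is a simple normal crossings divisor. The map $\tilde{S} \to Y(\bC^k)$ is proper. By generic smoothness, there is a dense open set $O \subset Y(\bC^k) \setminus Y_{\sing}(\bC^k)$ over which $\tilde{S}$ and all intersections of components of $\Delta$ are smooth.

Locally on $\tilde{S}$, a vector field on $O$ then lifts to a holomorphic field $\eta$ tangent to $\Delta$. The coordinates of $P(\bC^k)$ are locally ratios $s_i/s_0$, where the $s_i$ are holomorphic with no common zero and $s_0$ vanishes only along $\Delta$. Since $\eta(s_0)/s_0$ is holomorphic,
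\[
\eta(s_i/s_0)=O(1/|s_0|)=O(1+|x|).
\]
By properness, the required bound holds in dimension $k$, uniformly over each compact subset of $O$. The same is true for the union of the $\GL_k$-translates of $O$. So we may assume $O$ is $\GL_k$-stable.

Let $Z$ be the $\GL$-variety defined by $Z_k=Y(\bC^k) \setminus O$ as in \eqref{eq:induced}, and put $\Sigma=Y \setminus Z$. Then $\Sigma(\bC^k)=O$, and we choose $f_\Sigma$ so that its target involves only partitions with at most $k$ rows.

Let $x \in S(V)$ with $y=\phi(x) \in \Sigma_{2R}(V)$, and let $\xi \in T_y$. By Lemma~\ref{lem:gauss} and Corollary~\ref{cor:tight}, with probability at least $1/2$ the point $\Gamma y$ lies in a fixed compact subset of $O$, and $|\Gamma x| \le C|x|$ and $|\Gamma\xi| \le C|\xi|$. In that event, $\Gamma\xi$ has a preimage in $T_{\Gamma x}$ of norm at most $C'(1+|x|)|\xi|$. Corollary~\ref{cor:lift} now gives the result for finite dimensional $H$. The case $H=\ell^2$ follows by taking weak limits, using \eqref{eq:weak}.
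\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By noetherian induction on $Y$, it suffices to treat the case where $Y$ is irreducible and to prove local triviality over some dense stratum $\Sigma$. Replacing $X$ with the graph of $\phi$, we may assume $X \subset P \oplus Q$ and that $\phi$ is the projection to $Q$. Stratify $X$ by Theorem~\ref{thm:strat}, compatibly with the $X_j$. Let $\Sigma$ be the intersection of the strata that Proposition~\ref{prop:malgrange} provides for the finitely many strata of $X$.

Fix $y_0 \in \Sigma(H)$. Let $L=T_{y_0}$, and let $\lambda \colon Q(H) \to L$ be the orthogonal projection. Choose an open neighborhood $O$ of $y_0$ in $Q(H)$ such that $D=Y(H) \cap O$ is contained in $\Sigma(H)$ and is the graph of a holomorphic map with bounded derivative over a ball $\lambda y_0+B$. Shrinking $O$, we may assume that the bounds of Proposition~\ref{prop:malgrange} hold uniformly over $D$. Then Proposition~\ref{prop:isotopy} applies, with $\Omega=\phi^{-1}(O)$, $A=X(H) \cap \Omega$ and $\pi=\lambda\phi$.

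Suppose $x \in A$ and $\pi x+\xi \in \lambda y_0+B$. The image of the path $\Phi(x,t\xi)$ under $\phi$ runs along the compact arc in $D$ that lies over the segment $\pi x+[0,1]\xi$. So the path cannot converge to a point outside $\Omega$, and $(x,\xi) \in \cD$. It follows that $\Phi$ is a stratum-preserving homeomorphism
\[
\big(X(H) \cap \phi^{-1}(y_0)\big) \times B \longrightarrow X(H) \cap \phi^{-1}(D),
\]
with inverse $z \mapsto (\Phi(z,\lambda y_0-\pi z),\ \pi z-\lambda y_0)$. This is the required trivialization.
\end{proof}

\subsection{Two applications}

Let $K_n$ be a bounded constructible complex of complex vector spaces on $X(\bC^n)$, for each $n$. We call the sequence $(K_n)$ \emph{uniformly constructible} if there is one finite partition of $X$ into locally closed $\GL$-subvarieties such that the cohomology sheaves of every $K_n$ are locally constant on the pieces.

\begin{corollary} \label{cor:six}
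The intersection complexes of the $X(\bC^n)$ are uniformly constructible. Uniform constructibility is preserved by $\otimes$, $R\mathcal{H}om$ and Verdier duality, and by $\phi^*$, $\phi^!$, $R\phi_*$ and $R\phi_!$ for every morphism $\phi$ of $\GL$-varieties.
\end{corollary}

\begin{proof}
The statements for $\otimes$ and $\phi^*$ are clear. By Theorem~\ref{thm:strat}, any finite partition is refined by one that is a Whitney stratification for every $n$. The intersection complex is constructible for any Whitney stratification, and duality preserves constructibility for a given Whitney stratification.

For $R\phi_!$, apply Theorem~\ref{thm:C}, taking the $X_j$ to be the closures and boundaries of the pieces. Over a small ball in a stratum of $Y$, the map $\phi$ is a product, and $K_n$ is pulled back from the fiber by \cite[Proposition~2.7.8]{KS}. By base change, the restriction of $R\phi_!K_n$ to that ball is constant. The remaining operations are obtained from these by duality.
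\end{proof}

\begin{corollary} \label{cor:ass}
Let $X \subset P$ be a $\GL$-variety. For all $n$ and $j$, every associated prime of the local cohomology module $H^j_{X(\bC^n)}(\cO_{P(\bC^n)})$ is the ideal of $\ol{\Sigma}(\bC^n)$ for some canonical stratum $\Sigma$ of $X$.
\end{corollary}

\begin{proof}
Under the Riemann--Hilbert correspondence \cite{HTT}, these regular holonomic modules correspond to the perverse cohomology sheaves of a shift of the dualizing complex of $X(\bC^n)$. Those sheaves are constructible for the stratification of Theorem~\ref{thm:A}, so their simple constituents are supported on closures of strata. A simple holonomic module has a single associated prime, the ideal of its support (compare \cite{Ly}).
\end{proof}

\section{The \L ojasiewicz inequality}

In this final section, we prove Theorem~\ref{thm:D}. We transfer a gradient inequality from one dimension, and then follow the resulting flow.

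\begin{proof}[Proof of Theorem~\ref{thm:D}]
By continuity, we may assume $H=V$ is finite dimensional. Consider
\[
S(V)=\{(t,x,v) \in \bC \oplus P(V) \oplus Q(V) : f(x)=tv,\ t \ne 0\}.
\]
This is isomorphic to $\bC^{\times} \times P(V)$, so $S$ is a stratum. We claim that there are $C$ and $\theta \in (0,1]$, independent of $V$, such that each $z=(t,x,v) \in S(V)$ with $|z| \le 3$ has a tangent vector $\eta$ satisfying
\begin{equation} \label{eq:gradient}
dt(\eta)=1, \qquad |\eta| \le C|t|^{\theta-1}.
\end{equation}

Fix a large $k$. By Lemma~\ref{lem:gauss}, there is $R$ such that $|\Gamma z| \le R$ with probability at least $1/2$, for all such $z$. The map $\Gamma$ does not change $t$. So by Corollary~\ref{cor:lift}, applied to the projection onto the coordinate $t$, it suffices to prove \eqref{eq:gradient} on the part of $S(\bC^k)$ where $|z| \le R$.

Choose a resolution of $\ol{S}(\bC^k)$ that is an isomorphism over $S(\bC^k)$, and on which $t=0$ is a normal crossings divisor. Near a point of this divisor, write $t=\prod w_i^{a_i}$ in local coordinates. Among the indices with $a_i>0$, choose $i$ with $|w_i|$ least. The vector $\eta=(w_i/a_it)\,\partial/\partial w_i$ then satisfies \eqref{eq:gradient} with $\theta=1/\sum a_i$. Away from the divisor, $t$ is a submersion. The preimage of the ball of radius $R$ is compact, so the claim follows.

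Now let $x \in P(V)$ with $|x| \le 1$, and put $t_0=|f(x)|$. We may assume $t_0>0$. Since $X(V)$ contains the non-empty set $X(0)$, the distance $\dist(x,X(V))$ is bounded independently of $V$. So we may also assume $t_0 \le 1$ and $Ct_0^{\theta}/\theta \le 1$.

The point $z_0=(t_0,x,f(x)/t_0)$ of $S(V)$ has norm at most $\sqrt{3}$. Let $\eta(z)$ be the shortest tangent vector at $z$ with $dt(\eta)=1$, and follow the smooth field $-\eta$ from $z_0$. The coordinate $t$ decreases from $t_0$ at unit speed. By \eqref{eq:gradient}, the path has length at most
\[
\int_0^{t_0} Ct^{\theta-1}\,dt=Ct_0^{\theta}/\theta \le 1.
\]
It therefore stays in the ball of radius $3$, exists until $t$ reaches $0$, and converges to a point $(0,x',v')$. We have $f(x')=0$ and $|x-x'| \le C|f(x)|^{\theta}/\theta$, as required.
\end{proof}

\end{document}
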